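\documentclass[12pt]{amsart}

\usepackage[marginratio=1:1,height=600pt,width=404pt,tmargin=110pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Fowler asymptotics for critical elliptic systems]{A short proof of the
Fowler asymptotics for singular solutions to elliptic systems with critical
exponent}
\author{Claude}
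\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caju, do \'O and Silva Santos proved that, on a Riemannian ball of dimension
three, four or five, a positive singular solution of a strongly coupled
critical system is asymptotic to a Fowler-type solution. We give a short proof
of their theorem. A single gradient estimate, obtained by moving spheres,
yields both the sharp upper bound and asymptotic radial symmetry with a power
rate, and the problem then reduces to a scalar ordinary differential equation.
The proof uses no classification theorem and no Jacobi fields. It applies to
any number of equations and removes the extra hypothesis on the potential in
dimension five.
\end{abstract}

\maketitle

\section{Introduction}

Endow the unit ball $B^n_1(0)\subset\R^n$ with a smooth Riemannian metric $g$,
and let $A=(A_{ij})$ be an $N\times N$ matrix of $C^1$ functions on this ball.
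We are concerned with solutions $\cU=(u_1,\dots,u_N)$ of the critical system
\begin{equation}\label{S}
-\Delta_g u_i+\sum_{j=1}^N A_{ij}(x)u_j
=\frac{n(n-2)}{4}|\cU|^{\frac{4}{n-2}}u_i,\qquad i=1,\dots,N,
\end{equation}
in $\Omega=B^n_1(0)\setminus\{0\}$. A solution is \emph{positive} if every
$u_i$ is positive, and \emph{singular} if $|\cU(x)|\to\infty$ as $x\to0$. Near
the origin we use normal coordinates, so that $|x|=d_g(x,0)$. We make one
structural assumption on the potential.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $-A$ is cooperative: $A_{ij}\le0$ whenever $i\ne j$.
\end{enumerate}

Write $\delta=\frac{n-2}{2}$ and $p=\frac{n+2}{n-2}$. The models for the
singularity are the \emph{Fowler solutions}
$u_0(x)=|x|^{-\delta}v_0(-\log|x|)$, where $v_0$ is a positive periodic,
possibly constant, solution of
\begin{equation}\label{fowler}
v''-\delta^2v+\delta(\delta+1)v^p=0 .
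\end{equation}
They are radial solutions of $-\Delta u=\frac{n(n-2)}4u^p$ in
$\R^n\setminus\{0\}$ that blow up at the origin. A \emph{Fowler-type solution}
is a product $u_0\Lambda$, where $\Lambda$ is a unit vector with nonnegative
entries.

\begin{theorem}[Main Result]\label{main}
Let $3\le n\le5$, assume \ref{H1}, and let $\cU\in C^2(\Omega)$ be a positive
solution of \eqref{S} that is unbounded near the origin. Then there are a
Fowler solution $u_0$, a unit vector $\Lambda$ with positive entries and
$\alpha>0$ such that
\[
u_i(x)=\big(1+O(|x|^\alpha)\big)\Lambda_iu_0(x)
\quad\text{as }x\to0,\qquad i=1,\dots,N.
\]
\end{theorem}

This contains the main theorem of R. Caju, J. M. do \'O and A. Silva Santos
\cite[Theorem 1.3]{COS}. They treat singular solutions with $N=2$ and $A$
symmetric, and for $n=5$ they also assume that $A=f\,\mathrm{Id}+O(|x|)$ for a
scalar function $f$.

For the scalar equation in a flat ball, convergence to a Fowler solution is due
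to L. Caffarelli, B. Gidas and J. Spruck \cite{CGS}, and the power rate to
N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen \cite{KMPS}. Variable scalar
curvature was studied by C. C. Chen and C. S. Lin \cite{CL97,CL99} and by
S. Taliaferro and L. Zhang \cite{TZ}. For the Yamabe equation of an arbitrary
metric, the result was proved by F. C. Marques \cite{M} when $n\le5$ and by
J. Xiong and L. Zhang \cite{XZ} when $n=6$; see also \cite{HXZ}. Recent
preprints of Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang
\cite{HJ1,HJ2} reach $n\le29$ and give counterexamples for $n\ge30$. The flat
system with $A=0$ was also studied by M. Ghergu, S. Kim and H. Shahgholian
\cite{GKS}, and a flat system with a different coupling by Z. Chen, H. Yang and
J. Yu \cite{CYY}.

The proofs for curved metrics have three stages. The upper bound
$|\cU|\le C|x|^{-\delta}$ starts from the classification of entire solutions.
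The lower bound comes from a fine study of the necks between consecutive
bubbles. Finally one limit has to be selected. In \cite{M,COS} this is done
with the classification of singular solutions, their Jacobi fields and an
iteration of L. Simon, while \cite{HJ1} appeals to \cite{TZ,HLT}.

Our strategy rests on one estimate. For a closed geodesic ball
$\cB\subset\Omega$ of radius $\lambda$, put
\[
m(\cB)=\max_{\cB}\ \lambda^\delta
\big(|\cU|+\lambda|\nabla\cU|+\lambda^2|\nabla^2\cU|\big).
\]
From now on $3\le n\le5$, \ref{H1} holds, and $\cU\in C^2(\Omega)$ is a fixed
positive solution of \eqref{S}.

\begin{theorem}[Gradient Estimate]\label{key}
There is $\varepsilon_0>0$ with the following property. If a closed geodesic
ball $\cB$ of radius $\lambda$ lies in $\{0<|x|<\varepsilon_0\}$ and
$m(\cB)\le\varepsilon_0\lambda^{-1/6}$, then
\[
\partial_\nu\log u_i\le\frac{\delta}{\lambda}
\quad\text{on }\partial\cB,\qquad i=1,\dots,N,
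\]
where $\nu$ is the inner unit normal.
\end{theorem}

Since $m(\cB)$ may be as large as a negative power of $\lambda$, the ball may
pass very close to the singularity. Three choices of $\cB$ give the three
inequalities of the next result, in which $\nabla^T$ is the gradient along the
spheres centered at the origin.

\begin{theorem}[Upper Bound and Asymptotic Symmetry]\label{sym}
Let $\gamma=1/50$. For small $|x|$ and every $i$,
\begin{equation}\label{three}
|\cU|\le C|x|^{-\delta},\qquad
|x||\nabla\log u_i|\le\tfrac94\delta,\qquad
|x||\nabla^T\log u_i|\le\delta|x|^{\gamma}.
\end{equation}
\end{theorem}

The first two inequalities give an $L^2$ bound, Corollary \ref{L2}, which
replaces the study of necks. With the third, it shows that $\cU/|\cU|$
converges, and that a spherical mean of $\cU$ satisfies \eqref{fowler} and its
energy identity up to exponentially small relative errors. The rest is a phase
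plane argument. From elliptic theory we use only the maximum principle, Hopf's
lemma and interior estimates \cite{GT}.

Several ideas are borrowed. Proving symmetry first and then studying an ODE by
means of the Pohozaev invariant is the plan of \cite{CGS}. For flat metrics,
upper bounds and symmetry have been derived from spheres centered away from the
singularity in \cite{Li,CJSX,GKS}. We start the spheres as in \cite{LZ03}.
Correcting the reflection by an auxiliary function goes back to \cite{CL97},
and to \cite{LZ04,M,XZ} for curved metrics. Proposition \ref{direction} is a
logarithmic variant of the Liouville argument of H. Berestycki, L. Caffarelli
and L. Nirenberg \cite{BCN}; the underlying Wronskian also appears in
\cite{COS,GKS}. Section \ref{conv} is an elementary case of the stability
results for perturbed ODEs in \cite{HLT}. What we add is the quantitative form
of Theorem \ref{key}, which lets the flat scheme work for a curved metric, and
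the use of Corollary \ref{L2} to control both the direction and the Pohozaev
integral.

\begin{remark}
As in \cite[Section 3]{COS}, the potential is $C^1$ across the origin. Some
control there is necessary: for flat $g$ and $A=|x|^{-2}\mathrm{Id}$, the system
has solutions $c|x|^{-\delta}\Lambda$ that are not of Fowler type. Normal
coordinates are only a convenience. Since $|x||\nabla\log u_0|$ is bounded,
Theorem \ref{main} holds in any smooth coordinates in which $g(0)$ is the
Euclidean metric.
\end{remark}

Theorems \ref{key} and \ref{sym} are proved in Section \ref{grad}. Section
\ref{red} reduces the system to a scalar ODE and gives the lower bound, and
Section \ref{conv} completes the proof of Theorem \ref{main}.

\section{Gradient estimates in the punctured ball}\label{grad}

We write $B_s(z)$ for geodesic balls and $B_s=B_s(0)$. Constants may depend on
$g$, $A$ and $\cU$. Put $\beta=2-\delta$. The restriction $3\le n\le5$ means
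that
\[
\tfrac12\le\delta\le\tfrac32,\qquad \tfrac12\le\beta\le\tfrac32 .
\]

\subsection{Preliminaries}

The right-hand side of \eqref{S} is $F_i(\cU)$, where
$F(\xi)=\delta(\delta+1)|\xi|^{p-1}\xi$. On the positive cone, each $F_i$ is
nondecreasing in every variable. Fix a small $r_0>0$ and a constant $a>0$ with
$a\ge A_{ii}$ in $B_{r_0}$ for all $i$, and let $L=-\Delta_g+a$. By \ref{H1},
\begin{equation}\label{super}
Lu_i\ge F_i(\cU)>0\quad\text{in }B_{r_0}\setminus\{0\}.
\end{equation}

\begin{lemma}\label{minp}
If $\varphi>0$ and $L\varphi\ge0$ in a punctured neighborhood of the origin,
then $\liminf_{x\to0}\varphi(x)>0$.
\end{lemma}

\begin{proof}
For small $s$ we have $L|x|^{-1/2}\ge0$ and $L(1+a|x|^2)\le0$ in
$B_s\setminus\{0\}$. Choose $\kappa>0$ with $\varphi\ge\kappa(1+a|x|^2)$ on
$\partial B_s$. For every $\eta>0$, the maximum principle gives
$\varphi+\eta|x|^{-1/2}\ge\kappa(1+a|x|^2)$ in $B_s\setminus\{0\}$. Let
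$\eta\to0$.
\end{proof}

In particular, there is $c_0>0$ such that
\begin{equation}\label{c0}
u_i\ge c_0\quad\text{in }B_{r_0}\setminus\{0\},\qquad i=1,\dots,N.
\end{equation}

We record two standard facts. First, let $y$ be normal coordinates at a point
$z$ near the origin, let $\Delta$ and $D$ be the Euclidean operators in $y$, and
put $[\varphi]=|\varphi|+|y||D\varphi|+|y|^2|D^2\varphi|$. Since
$\Delta_g-\Delta=O(|y|^2)D^2+O(|y|)D$, we have, uniformly in $z$,
\begin{equation}\label{flat}
|(\Delta_g-\Delta)\varphi|\le C[\varphi],\qquad\text{and hence}\qquad
|\Delta\cU+F(\cU)|\le C[\cU].
\end{equation}
Second, the interior $W^{2,q}$ and Schauder estimates give the following.
\begin{enumerate}[label=(E)]
\item\label{E} If $|\cU|\le Ms^{-\delta}$ in
$B_{2s}(z)\subset B_{r_0}\setminus\{0\}$, then the $C^{2,1/2}$ norm of
$y\mapsto s^\delta\cU(\exp_z(sy))$ on $\{|y|\le1\}$ is at most $C(M)$.
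\end{enumerate}

\subsection{Moving spheres}

\begin{proof}[Proof of Theorem \ref{key}]
Let $y$ be normal coordinates at the center of $\cB$, and put $\rho=|y|$,
$m=m(\cB)$ and $R=\lambda^{1/3}$. We take $\varepsilon_0$ so small that
$\{\rho\le R\}$ lies in $B_{r_0}$ and in the coordinate chart. For
$0<\mu\le\lambda$ and $\mu\le\rho\le R$, define
\[
\cW^\mu(y)=\Big(\frac\mu\rho\Big)^{2\delta}\cU\Big(\frac{\mu^2y}{\rho^2}\Big),
\qquad h^\mu=Km(\rho^\beta-\mu^\beta),\qquad
\omega_i^\mu=u_i-\cW_i^\mu-h^\mu,
\]
with $K\ge1$ chosen below. The Kelvin transform $\cW^\mu$ involves only the
values of $\cU$ in $\cB$, so it is $C^2$ on the whole annulus. The function
$\omega_i^\mu$ is defined on the set $\Sigma_\mu$ obtained from
$\{\mu\le\rho\le R\}$ by deleting the singular point $x=0$, if it lies there.
It vanishes on $\{\rho=\mu\}$. Let
\[
I=\{\mu\in(0,\lambda]:\ \omega_i^\mu\ge0\text{ in }\Sigma_\mu
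\text{ for all }i\}.
\]
It suffices to prove that $\lambda\in I$, because then on $\{\rho=\lambda\}$
\[
0\le\partial_\rho\omega_i^\lambda\le\partial_\rho(u_i-\cW^\lambda_i)
=2\Big(\partial_\rho u_i+\frac\delta\lambda u_i\Big).
\]

\medskip
\noindent\textbf{Claim 1:} For suitable $K$ and $\varepsilon_0$, independent of
$\cB$ and $\mu$,
\begin{gather}
L\omega_i^\mu>F_i(\cU)-F_i(\cW^\mu)\quad\text{in }\Sigma_\mu,\label{strict}\\
KmR^\beta\le c_0/6,\qquad
|\cW^\mu|\le c_0/6\quad\text{on }\{\rho=R\}.\label{small}
\end{gather}

We have $[\cU]\le Cm\lambda^{-\delta}$ in $\cB$, and
$(\mu/\rho)^{2\delta}\le(\mu/\rho)^\delta\le(\lambda/\rho)^\delta$. The chain
rule therefore gives
\[
[\cW^\mu]\le C(\mu/\rho)^{2\delta}m\lambda^{-\delta}\le Cm\rho^{-\delta}.
\]
By the conformal invariance of the flat system and \eqref{flat},
\[
|\Delta\cW^\mu+F(\cW^\mu)|(y)
=(\mu/\rho)^{n+2}\,|\Delta\cU+F(\cU)|(\mu^2y/\rho^2)\le Cm\rho^{-\delta}.
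\]
Using \eqref{flat} again, we get
$|L\cW^\mu-F(\cW^\mu)|\le C_1m\rho^{-\delta}$ with a fixed constant $C_1$. On
the other hand $\Delta\rho^\beta=(4-\delta^2)\rho^{-\delta}$ and
$4-\delta^2\ge7/4$, so for small $\varepsilon_0$
\[
Lh^\mu\le-Km\big(\tfrac74-C\rho^2\big)\rho^{-\delta}\le-Km\rho^{-\delta}.
\]
With $K=C_1+1$, these inequalities and \eqref{super} give \eqref{strict}. Next,
$mR^\beta=m\lambda^{\beta/3}$, and on $\{\rho=R\}$ we have
$|\cW^\mu|\le m\lambda^\delta R^{-2\delta}=m\lambda^{\delta/3}$. Both numbers
are at most $m\lambda^{1/6}\le\varepsilon_0$. Hence \eqref{small} holds if
$6K\varepsilon_0\le c_0$.

\medskip
\noindent\textbf{Claim 2:} Every small $\mu$ belongs to $I$.

Fix $i$ and a ray from the center, and let $f(\rho)=\rho^\delta u_i$ along it.
By \eqref{c0} there is $\rho_1\in(0,\lambda)$, independent of $i$ and of the
ray, such that $f'\ge\frac{c_0}2\delta\rho^{\delta-1}$ on $(0,\rho_1]$. For
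$\mu\le\rho\le\rho_1$ we obtain
\[
u_i-\cW_i^\mu=\frac{f(\rho)-f(\mu^2/\rho)}{\rho^\delta}
\ge\frac{f(\rho)-f(\mu)}{\rho^\delta}
\ge\frac{c_0}2\Big(1-\Big(\frac\mu\rho\Big)^\delta\Big)\ge h^\mu .
\]
The last step uses \eqref{small} and the inequality
$1-s^\beta\le1-s^{3\delta}\le3(1-s^\delta)$ for $0\le s\le1$. For
$\rho_1\le\rho\le R$ we have $u_i-h^\mu\ge5c_0/6$, while $\cW^\mu\to0$
uniformly as $\mu\to0$. This proves Claim 2.

\medskip
\noindent\textbf{Claim 3:} $I$ is open in $(0,\lambda]$.

Let $\mu\in I$. Then $u_j\ge\cW_j^\mu>0$ for all $j$, so
$F_i(\cU)\ge F_i(\cW^\mu)$, and $L\omega_i^\mu>0$ by \eqref{strict}. By the
maximum principle and Hopf's lemma, $\omega_i^\mu>0$ in the interior of
$\Sigma_\mu$ and $\partial_\rho\omega_i^\mu>0$ on $\{\rho=\mu\}$. By \eqref{c0}
and \eqref{small}, $\omega_i^\mu\ge c_0/2$ near $\{\rho=R\}$. If the singular
point lies in $\{\rho<R\}$, then $\omega_i^\mu$ has a positive lower limit
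there by Lemma \ref{minp}. Thus $\inf_{\Sigma_{\mu+\eta}}\omega_i^\mu>0$ for
every small $\eta>0$.

By continuity we can fix $\eta$ so that $\partial_\rho\omega_i^{\mu'}>0$ on
$\{\mu'\le\rho\le\mu+\eta\}$ for all $\mu'\in(0,\lambda]$ close to $\mu$. Then
$\omega_i^{\mu'}\ge0$ on this set. On $\Sigma_{\mu+\eta}$, the difference
$\omega_i^{\mu'}-\omega_i^\mu$ tends to zero uniformly as $\mu'\to\mu$. This
proves Claim 3.

\medskip
By continuity $I$ is also closed in $(0,\lambda]$. Hence $I=(0,\lambda]$.
\end{proof}

\subsection{Upper bound and asymptotic symmetry}

For a unit vector $\nu$ at a point $x$, let $\cB(x,\nu,\lambda)$ be the closed
ball of radius $\lambda$ centered at $\exp_x(\lambda\nu)$. It lies in
$\overline{B_{2\lambda}(x)}$, its boundary contains $x$, and its inner normal at
$x$ is $\nu$.

\begin{proof}[Proof of Theorem \ref{sym}]
\emph{The upper bound.} Suppose that $x_k\to0$ and
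$|x_k|^\delta|\cU(x_k)|\to\infty$. We select points in the usual way
\cite{KMPS,M}. Let $z_k$ maximize
$\big(\frac12|x_k|-d_g(x,x_k)\big)^\delta|\cU(x)|$ over
$\overline{B_{|x_k|/2}(x_k)}$, and put
\[
2s_k=\tfrac12|x_k|-d_g(z_k,x_k),\qquad \tau_k=|\cU(z_k)|^{-1/\delta}.
\]
Maximality gives $s_k/\tau_k\to\infty$ and $|\cU|\le2^\delta\tau_k^{-\delta}$
in $B_{s_k}(z_k)$. By \ref{E}, $|\nabla^j\cU|\le C\tau_k^{-\delta-j}$ in
$B_{s_k/2}(z_k)$ for $j\le2$. Moreover, a subsequence of
$\tau_k^\delta\cU(\exp_{z_k}(\tau_ky))$ converges in $C^2(\{|y|\le1\})$ to a
solution of
\[
-\Delta\cU_\infty=F(\cU_\infty),\qquad|\cU_\infty(0)|=1 .
\]
Fix $T\ge1$. For large $k$, every ball $\cB=\cB(x,\nu,T\tau_k)$ with
$x\in B_{\tau_k}(z_k)$ lies in $B_{s_k/2}(z_k)$, so $m(\cB)\le CT^{\delta+2}$.
As $\tau_k\to0$, Theorem \ref{key} applies and gives
$|\nabla\log u_i|\le\delta/(T\tau_k)$ in $B_{\tau_k}(z_k)$. Since $T$ is
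arbitrary, $\cU_\infty$ is constant. This contradicts $F(\cU_\infty(0))\ne0$.

Thus $|\cU|\le C|x|^{-\delta}$ near the origin, and \ref{E} gives
$|\nabla^j\cU|\le C|x|^{-\delta-j}$ for $j\le2$. Since $\delta+2\le7/2$, a ball
$\cB$ near the origin, with radius $\lambda$ and at distance $d>0$ from it,
satisfies
\begin{equation}\label{mB}
m(\cB)\le C(1+\lambda/d)^{7/2}.
\end{equation}

\emph{The full gradient.} Let $r=|x|$ be small, let $\nu$ be any unit vector at
$x$, and take $\cB=\cB(x,\nu,4r/9)$. Then $d\ge r/9$, so $m(\cB)\le C$, and
Theorem \ref{key} gives $\partial_\nu\log u_i(x)\le9\delta/(4r)$.

\emph{The tangential gradient.} Now let $\nu$ be tangent to $\partial B_r$, and
take $\cB=\cB(x,\nu,\lambda)$ with $\lambda=r^{1-\gamma}$. In normal
coordinates at $x$, the singular point and the center of $\cB$ are orthogonal
vectors of lengths $r$ and $\lambda\ge r$. In these coordinates $g$ is Euclidean
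up to a factor $1+O(\lambda^2)$ on $B_{3\lambda}(x)$. Hence, for small $r$,
\[
d\ge(1-C\lambda^2)\sqrt{\lambda^2+r^2}-\lambda
\ge\frac{r^2}{3\lambda}-C\lambda^3\ge\frac14r^{1+\gamma}.
\]
By \eqref{mB}, $m(\cB)\lambda^{1/6}\le Cr^{-7\gamma+(1-\gamma)/6}$, which tends
to zero because $43\gamma<1$. Theorem \ref{key} gives
$\partial_\nu\log u_i(x)\le\delta r^{\gamma-1}$.
\end{proof}

Let $u=u_1+\dots+u_N$, and denote spherical means by
$\bar\varphi(r)=\fint_{\Sp^{n-1}}\varphi(r\theta)\,d\theta$. For small $r=|x|$,
\begin{equation}\label{mean}
u_i(x)=\big(1+O(r^\gamma)\big)\bar u_i(r),\qquad
r|\nabla\cU(x)|+r^2|\nabla^2\cU(x)|\le C\bar u(r).
\end{equation}
Everything here except the bound on $\nabla^2\cU$ is immediate from
\eqref{three}. For that bound, \eqref{three} shows that
$G=\Delta_g\cU=A\,\cU-F(\cU)$ satisfies $r^2|G|+r^3|\nabla G|\le C\bar u(r)$ in
$B_{r/2}(x)$, where also $|\cU|\le C\bar u(r)$. The Schauder estimate in this
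ball then applies.

\begin{corollary}\label{L2}
For small $r$,
\[
\int_{B_r}u^2\,dv_g\le Cr^\beta\big(r^\delta\bar u(r)\big)^2 .
\]
\end{corollary}

\begin{proof}
For $|x|\le r$, the first two inequalities in \eqref{three} give
$u(x)\le C|x|^{-\delta}$ and $u(x)\le C\bar u(r)(r/|x|)^{9\delta/4}$. Multiply
these bounds and integrate. Since $13\delta/4<n$ for $n\le5$, we get
$\int_{B_r}u^2\le Cr^{n-\delta}\bar u(r)$. Finally, $\bar u\le\bar u^2/c_0$ by
\eqref{c0}, and $n-\delta=\beta+2\delta$.
\end{proof}

\section{Reduction to a scalar ODE}\label{red}

We use Corollary \ref{L2} twice: first to fix the direction of $\cU$, and then
to control its Pohozaev integral.

\subsection{The limiting direction}

\begin{proposition}\label{direction}
There are $\ell_1,\dots,\ell_N>0$ such that $u_i/u=\ell_i+O(|x|^\gamma)$ as
$x\to0$.
\end{proposition}

\begin{proof}
Fix $i$ and let $\phi=\log(u_i/u)\le0$. In the difference
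$\Delta_gu_i/u_i-\Delta_gu/u$ the nonlinear terms cancel, and what remains is
bounded above by \ref{H1}. Therefore
\[
\diver_g(u^2\nabla\phi)
=u^2\Big(\frac{\Delta_gu_i}{u_i}-\frac{\Delta_gu}{u}\Big)-u^2|\nabla\phi|^2
\le Cu^2-u^2|\nabla\phi|^2 .
\]
In $B_r$ consider the cutoff $\chi=\big(1-T^{-1}\log(r/|x|)\big)_+$, which
vanishes near the origin. Since
$2\chi\langle\nabla\chi,\nabla\phi\rangle-\chi^2|\nabla\phi|^2\le|\nabla\chi|^2$,
\[
\int_{\partial B_r}u^2\partial_r\phi\,d\sigma_g
=\int_{B_r}\diver_g(\chi^2u^2\nabla\phi)\,dv_g
\le C\int_{B_r}u^2dv_g+\int_{B_r}u^2|\nabla\chi|^2dv_g .
\]
The last integral is at most $C/T$, because $u^2\le C|x|^{2-n}$. By
\eqref{mean} and the bound $r|\partial_r\phi|\le C$ from \eqref{three}, the
left-hand side equals
\[
|\Sp^{n-1}|\big(r^\delta\bar u(r)\big)^2\big(r\bar\phi'(r)+O(r^\gamma)\big).
\]
Letting $T\to\infty$ and using Corollary \ref{L2}, we find
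$r\bar\phi'(r)\le Cr^\gamma$. Hence $\bar\phi(r)\le\bar\phi(s)+Cr^\gamma$ for
$0<s<r$. As $\bar\phi\le0$, it follows that $\bar\phi$ has a finite limit
$\log\ell_i$ at zero, and that $\bar\phi(r)\le\log\ell_i+Cr^\gamma$.

By \eqref{mean}, $\phi=\bar\phi+O(r^\gamma)$. So $u_i/u\to\ell_i>0$ and
$u_i/u\le\ell_i+C|x|^\gamma$ for every $i$. Since
$\sum_iu_i/u=\sum_i\ell_i=1$, these upper bounds imply the matching lower
bounds.
\end{proof}

Let $\ell=(\ell_1,\dots,\ell_N)$ and $\Lambda=\ell/|\ell|$. For large
$t=-\log r$, define
\[
\cV(t,\theta)=r^\delta\cU(r\theta),\qquad
w(t)=\fint_{\Sp^{n-1}}\langle\Lambda,\cV(t,\theta)\rangle\,d\theta>0 .
\]
Then $w$ is comparable to $r^\delta\bar u(r)$. By \eqref{three}, \eqref{mean}
and Proposition \ref{direction},
\begin{gather}
\cV_i=\big(1+O(e^{-\gamma t})\big)\Lambda_iw,\qquad
|\nabla_\theta\cV|\le Ce^{-\gamma t}w,\label{Vw}\\
|\cV_t|+|\cV_{tt}|+|w'|+|w''|\le Cw,\qquad w\le C.\label{bounds}
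\end{gather}
In particular, the values of $w$ on an interval of length one are comparable.
Taylor's formula for $\cV-w\Lambda$ on $[t,t+s]$, with $s\le1$, gives
$|\cV_t-w'\Lambda|\le C(s^{-1}e^{-\gamma t}+s)w$. Taking $s=e^{-\gamma t/2}$,
we get
\begin{equation}\label{Vt}
|\cV_t-w'\Lambda|\le Ce^{-\gamma t/2}w .
\end{equation}
By \eqref{flat} with $z=0$ and by \eqref{mean}, the system becomes
\begin{equation}\label{cyl}
\cV_{tt}+\Delta_\theta\cV-\delta^2\cV+F(\cV)
=r^{\delta+2}\big(\Delta\cU+F(\cU)\big)=O(e^{-2t}w).
\end{equation}
Averaging its $\Lambda$-component over the sphere and using \eqref{Vw}, we
arrive at
\begin{equation}\label{ode}
w''-\delta^2w+\delta(\delta+1)w^p=O(e^{-\gamma t}w).
\end{equation}

\subsection{Pohozaev invariant and the lower bound}

Equation \eqref{fowler} conserves the energy
$H(v,v')=(v')^2-\delta^2v^2+\delta^2v^{p+1}$. Its counterpart for \eqref{cyl}
is the Pohozaev integral
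\[
P(t)=\fint_{\Sp^{n-1}}\Big(|\cV_t|^2-|\nabla_\theta\cV|^2-\delta^2|\cV|^2
+\delta^2|\cV|^{p+1}\Big)d\theta .
\]
Multiplying \eqref{cyl} by $2\cV_t$ and averaging gives $|P'|\le Ce^{-2t}w^2$.
So $P$ has a limit $P_\infty$ as $t\to\infty$, and by Corollary \ref{L2}
\[
|P(t)-P_\infty|\le C\int_t^\infty e^{-2s}w(s)^2ds
\le C\int_{B_r}u^2dv_g\le Ce^{-\beta t}w(t)^2 .
\]
Together with \eqref{Vw}--\eqref{Vt}, this yields
\begin{equation}\label{energy}
H(w,w')=P_\infty+O(e^{-\gamma t/2}w^2).
\end{equation}
Because the error carries the factor $w^2$, we can divide \eqref{energy} by
$w^2$ however small $w$ becomes.

\begin{proposition}\label{lower}
If $\cU$ is unbounded near the origin, then $P_\infty<0$ and
$\liminf_{t\to\infty}w(t)>0$.
\end{proposition}

\begin{proof}
The function $\zeta=w'/w$ is bounded by \eqref{bounds}. From \eqref{energy},
\eqref{ode} and $\zeta'=w''/w-\zeta^2$ we get
\begin{align}
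\zeta^2-\delta^2&=-\delta^2w^{p-1}+P_\infty w^{-2}+O(e^{-\gamma t/2}),
\label{z1}\\
\zeta'&=-\delta w^{p-1}-P_\infty w^{-2}+O(e^{-\gamma t/2}).\label{z2}
\end{align}
Suppose that $P_\infty\ge0$. Integrating \eqref{z2} shows that $w^{p-1}$ and
$P_\infty w^{-2}$ are integrable at infinity. By \eqref{bounds}, this forces
$w\to0$ and $P_\infty=0$. Now \eqref{z1} shows that $\zeta^2-\delta^2$ is
integrable and tends to zero. So $\zeta$ tends to $\delta$ or to $-\delta$, and
$w\to0$ excludes the first case. Consequently
\[
\big(\log(e^{\delta t}w)\big)'=\zeta+\delta
=\frac{\zeta^2-\delta^2}{\zeta-\delta}
\]
is integrable. Thus $|\cU|\le Ce^{\delta t}w$ is bounded, contrary to the
hypothesis. Hence $P_\infty<0$, and \eqref{energy} gives
$\delta^2w^2\ge-H(w,w')\to-P_\infty>0$.
\end{proof}

\section{Convergence to a Fowler-type solution}\label{conv}

It remains to show that $w$ follows a single solution of \eqref{fowler}.

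\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=\gamma/4$. By \eqref{bounds} and Proposition \ref{lower}, for large
$t$ the curve $X=(w,w')$ stays in a compact subset of the half-plane $\{v>0\}$.
By \eqref{energy} its limit points lie on $\Gamma=\{v>0,\ H=P_\infty\}$, which
is therefore nonempty.

The function $H$ has exactly one critical point in the half-plane, a
nondegenerate minimum. Since $P_\infty<0$, the set $\Gamma$ is either this point
or a closed regular level curve, which is then a periodic orbit of
\eqref{fowler}. In both cases $\dist(\cdot,\Gamma)^2\le C|H-P_\infty|$ on
compact subsets of the half-plane, so \eqref{energy} gives
\begin{equation}\label{near}
\dist(X(t),\Gamma)\le Ce^{-\alpha t}.
\end{equation}
Moreover, any two trajectories $Y,\widetilde Y$ of \eqref{fowler} in $\Gamma$
satisfy
\begin{equation}\label{lip}
\sup_{\R}|Y-\widetilde Y|\le C\inf_{\R}|Y-\widetilde Y| .
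\end{equation}
This is trivial if $\Gamma$ is a point. Otherwise $Y$ is a smooth embedding of
$\R/T\mathbb Z$, where $T$ is the minimal period, and
$\widetilde Y=Y(\cdot+s)$ for some $s$. Then $|Y(t)-\widetilde Y(t)|$ is
comparable to $\dist(s,T\mathbb Z)$, uniformly in $t$ and $s$.

For each large integer $k$, use \eqref{near} to choose a trajectory $Y_k$ in
$\Gamma$ with $|X(k)-Y_k(k)|\le Ce^{-\alpha k}$. By \eqref{ode} and Gronwall's
inequality,
\begin{equation}\label{shadow}
|X-Y_k|\le Ce^{-\alpha k}\quad\text{on }[k,k+1].
\end{equation}
Hence $|Y_{k+1}-Y_k|\le Ce^{-\alpha k}$ at time $k+1$, and by \eqref{lip} at all
times. So $Y_k$ converges uniformly on $\R$ to a trajectory $Y=(v_0,v_0')$ in
$\Gamma$, and $\sup_\R|Y_k-Y|\le Ce^{-\alpha k}$. With \eqref{shadow}, this
gives $|w-v_0|\le Ce^{-\alpha t}$.

The function $v_0$ is positive and periodic, so $w=(1+O(e^{-\alpha t}))v_0$, and
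$u_0(x)=|x|^{-\delta}v_0(-\log|x|)$ is a Fowler solution. By \eqref{Vw},
\[
u_i(x)=\big(1+O(|x|^\alpha)\big)\Lambda_iu_0(x),\qquad i=1,\dots,N.\qedhere
\]
\end{proof}

\end{document}
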